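\documentclass[12pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, mathtools, xcolor}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\dfn}[1]{\textcolor{red}{\emph{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ol}{\overline}

\title[Keeping Time]{Keeping Time: An Optimal Strong Invariance Principle for the Random Billiard Walk}
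\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the \emph{random billiard walk} $(L_t)_{t\geq0}$, each mirror of an affine Weyl group reflects a laser with probability $p$. Carpenter proved that the rescaled trajectories converge in distribution to Brownian motion. We couple the walk with a Brownian motion to within $O(\log t)$, which is the best possible order. This holds in every direction after a deterministic time change. No time change is needed in almost every direction, nor in any direction in types $\widetilde A_2$ and $\widetilde B_2$. In type $\widetilde G_2$ there are directions where, without it, convergence is arbitrarily slow. We also settle Carpenter's two conjectures on the limiting variance: it is strictly decreasing in $p$, but it need not be discontinuous at rational directions. Our main tool is a Koml\'os--Major--Tusn\'ady theorem for time-inhomogeneous Markov chains.
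\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Random Billiard Walk}
Tile the plane by equilateral triangles, and make every edge a half-silvered mirror. A photon sent through this tiling follows a random zigzag. How closely can its entire path be matched with a Brownian path?

We study this question for an irreducible affine Weyl group $\Wt$ acting on $\RR^d$, whose reflecting hyperplanes we call \dfn{mirrors}. A laser leaves $L_0\in\RR^d$ with velocity $b\in S^{d-1}$. At each encounter with a mirror it independently reflects with probability $p\in(0,1)$, and otherwise passes through. Its position $(L_t)_{t\geq 0}$ is the \dfn{random billiard walk} of Defant, Jiradilok, and Mossel \cite{DJM}. For the walk to be defined, we always take $(L_0,b)$ to be \dfn{regular}: $L_0$ lies on no mirror, and no point of the ray $L_0+\RR_{\geq0}b$ lies on two.

\subsection{Background and Context}
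Call $b$ \dfn{rational} if it is parallel to a vector of the coroot lattice $Q^\vee$, and \dfn{fully irrational} if it lies in no proper subspace spanned by such vectors. A central limit theorem for rational $b$ was proved in \cite{DJM}. Carpenter \cite{Car} showed for every $b$ that $t\mapsto n^{-1/2}L_{nt}$ converges in distribution to a Brownian motion with covariance $\sigma^2I$, where $\sigma=\sigma_{b,p,L_0}>0$. That theorem gives no rate. He also showed that $\sigma$ is continuous on the fully irrational directions, and conjectured that it is monotone in $p$ and discontinuous at rational directions \cite[Conjectures 9.1 and 9.2]{Car}.

For sums of i.i.d.\ variables with exponential moments, Koml\'os, Major, and Tusn\'ady \cite{KMT} found a coupling with Brownian motion with the optimal error $O(\log n)$. Zaitsev \cite{Zai} extended it to independent vectors with varying laws. Merlev\`ede and Rio \cite{MR} reached the same rate for time-homogeneous Markov chains, and Bashtova and Shashkin \cite{BS} for vector-valued processes with i.i.d.\ regeneration cycles. The last result applies to our walk when $b$ is rational. In the other directions the walk is driven by a time-inhomogeneous chain with no period. The rates we know of for nonstationary dependent vectors are powers of $n$; see Hafouta \cite{Haf} and Karmakar and Wu \cite{KW}.

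\subsection{Main Results}
Let $B$ denote a standard Brownian motion in $\RR^d$. We say that the walk \dfn{follows the clock} $f\colon[0,\infty)\to[0,\infty)$ if there are a constant $C$ and a coupling of $L$ with $B$ such that
\begin{equation}\label{eq:kmt}
\Prob\Big(\sup_{t\leq T}|L_t-L_0-B_{f(t)}|\geq C(\log T+x)\Big)\leq e^{-x}\qquad\text{for all }T\geq2,\ x\geq0.
\end{equation}
In particular, $L_t=B_{f(t)}+O(\log t)$ almost surely. There are two natural clocks, namely
\[
\tau(t):=\tfrac1d\,\EE|L_t-L_0|^2\qquad\text{and}\qquad\sigma^2t,\quad\text{where }\sigma^2=\lim_{t\to\infty}\tau(t)/t.
\]

\begin{theorem}\label{thm:main}
Let $p\in(0,1)$ and let $(L_0,b)$ be regular.
\begin{enumerate}
\item The walk follows the clock $\tau$, with $C$ depending only on $\Wt$ and $p$.
\item The walk follows the clock $\sigma^2t$ for all $b$ in a set $\mathcal G\subseteq S^{d-1}$ of full measure. This set depends only on $\Wt$ and contains the rational directions. In types $\widetilde A_1$, $\widetilde A_2$, and $\widetilde B_2$ it is the whole sphere.
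\item The rate is optimal. For either clock $f$ and every coupling, almost surely
\[
\liminf_{T\to\infty}\frac1{\log T}\sup_{t\leq T}|L_t-L_0-B_{f(t)}|>0.
\]
\end{enumerate}
\end{theorem}

Part (1) implies both limit theorems of \cite{Car}. For $b\in\mathcal G$, part (2) shows that the invariance principle holds with error $O(n^{-1/2}\log n)$ in the Prokhorov metric.

Our second result concerns the variance. Let $\Phi$ be the root system and $r$ the inradius of an alcove. Put $N_b:=\frac12\sum_{\alpha\in\Phi}|\ip\alpha b|$, the number of mirrors met per unit time. Let $\bar\sigma_{b,p}^2$ be the average of $\sigma_{b,p,L_0}^2$ over $L_0\in\RR^d/Q^\vee$.

\begin{theorem}\label{thm:variance}
Let $(L_0,b)$ be regular.
\begin{enumerate}
\item The variance $\sigma^2$ is strictly decreasing in $p$, and
\[
\frac{2r^2N_b}{d}\cdot\frac{1-p}p\leq\sigma^2\leq\frac{4r^2N_b}{d}\cdot\frac{1-p}p.
\]
\item The function $\bar\sigma$ is continuous on all of $S^{d-1}\times(0,1)$. We have $\sigma=\bar\sigma$ for fully irrational $b$, and in types $\widetilde A_2$ and $\widetilde B_2$ for every $b$.
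\end{enumerate}
\end{theorem}

Thus the monotonicity conjecture holds in all types, while the discontinuity conjecture fails for the triangular grid. Discontinuities do occur in the remaining planar type, and they show that the exceptional directions in Theorem~\ref{thm:main}(2) cannot be removed.

\begin{theorem}\label{thm:G2}
In type $\widetilde G_2$, for each $p$ there is a nonempty open arc $\mathcal U\subset S^1$ such that:
\begin{enumerate}
\item For a dense set of rational $b\in\mathcal U$, we have $\sigma_{b,p,L_0}\neq\bar\sigma_{b,p}$ whenever $(L_0,b)$ is regular. In particular, $\sigma$ is discontinuous at these directions.
\item Let $\eps(t)\to0$. For almost every $L_0$ and a comeager set of $b\in\mathcal U$, there are arbitrarily large $t$ such that $\EE|L_t-L_0-\sigma B_t|^2\geq\eps(t)\,t$ in every coupling.
\end{enumerate}
\end{theorem}

\subsection{Roadmap}
After the preliminaries, Section~\ref{sec:ergodic} compares the two clocks by Fourier analysis on a torus. In Section~\ref{sec:monotone} we correct the walk to an exact martingale and deduce Theorem~\ref{thm:variance}(1) from a few telescoping sums.

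The core of the paper is Section~\ref{sec:markov}. Up to a logarithmic error, we write a sum driven by a Markov chain as a Gaussian walk plus \emph{one half} of another sum of the same kind. When this is iterated, the errors form a geometric series. Section~\ref{sec:planar} treats the planar types by sliding the ray across the vertices of the arrangement. We assemble Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Preliminaries and Background}\label{sec:prelim}

\subsection{Affine Weyl Groups}
We refer to \cite{Hum}. The mirrors are the hyperplanes $\ip x\alpha=k$ with $\alpha\in\Phi$ and $k\in\ZZ$. They cut $\RR^d$ into simplices called \dfn{alcoves}, which $\Wt=W\ltimes Q^\vee$ permutes simply transitively. We write $\bar g\in W$ for the linear part of $g\in\Wt$, and give $\TT:=\RR^d/Q^\vee$ its uniform probability measure. As $W$ acts irreducibly, a uniform element $\omega\in W$ satisfies
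\begin{equation}\label{eq:schur}
\EE[\omega v]=0,\qquad\Cov(\omega v)=\tfrac1d|v|^2I\qquad(v\in\RR^d).
\end{equation}
Unless stated otherwise, the constants $c,C>0$ and those implied by $O(\cdot)$ depend only on $\Wt$ and $p$. In Sections \ref{sec:prelim}--\ref{sec:monotone} they are locally uniform in $p$.

\subsection{Unfolding the Walk}
Suppose the ray $L_0+tb$ meets the mirrors $H_1,H_2,\dots$ at times $t_1<t_2<\cdots$, and put $t_0=0$. An interval of length $t$ contains $N_bt+O(1)$ of these times. Let $R_n$ be the reflection in $H_n$, and $e_n$ the unit normal with $\ip{e_n}b>0$. As in \cite{DJM,Car}, the symmetry of the arrangement lets us write
\[
L_t=g_n(L_0+tb)\quad\text{for }t_n\leq t<t_{n+1},\qquad g_n:=R_1^{\eta_1}\cdots R_n^{\eta_n},
\]
where the $\eta_n$ are independent Bernoulli$(p)$ variables. For such $t$ we put $g(t):=g_n$. The next lemma is a form of \cite[Proposition 3.1]{Car}, whose argument we recall.

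\begin{lemma}\label{lem:mix}
For $s\leq t$ and $w\in W$ we have $\Prob(\bar g(s)^{-1}\bar g(t)=w)=1/|W|+O(e^{-c(t-s)})$.
\end{lemma}
\begin{proof}
Let $m=|W|$. The group generated by $R_{n+1},\dots,R_{n+m}$ is also generated by $R_{n+1}$, $R_{n+1}R_{n+2}R_{n+1},\dots$, which are reflections in walls of a single alcove. It has more than $|W|$ elements, since the ray never revisits an alcove. A proper subset of the walls generates a group of order at most $|W|$, so this group is $\Wt$.

Right multiplication by $1-p+p\bar R_n$ on $\ell^2(W)$ is self-adjoint with eigenvalues $1$ and $1-2p$. It therefore shortens every vector not fixed by $\bar R_n$. Hence a product of $m$ consecutive such operators has norm less than $1$ on the functions of mean zero. Only finitely many such products occur.
\end{proof}

\subsection{The Mean Square Displacement}
Put $A_n:=\EE[\bar R_n^{\eta_n}]=I-2pe_ne_n^\top$. Let $A(s,t)=\EE[\bar g(s)^{-1}\bar g(t)]$ be the ordered product of the $A_n$ with $s<t_n\leq t$. By Lemma~\ref{lem:mix} and \eqref{eq:schur},
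\begin{equation}\label{eq:decay}
\|A(s,t)\|\leq Ce^{-c(t-s)}.
\end{equation}
Let $V(x,b,T):=\EE|L_T-L_0|^2$ for the walk with $L_0=x$. The velocity at time $t$ is $\bar g(t)b$, so
\begin{equation}\label{eq:V}
V(x,b,T)=2\iint_{0<s<t<T}\ip b{A(s,t)b}\,ds\,dt.
\end{equation}
For fixed $T$, this is continuous at each regular pair $(x,b)$. Let $F_s(x):=\ip b{A(0,s)b}$, computed along the ray from $x$. This is a function on $\TT$, and \eqref{eq:decay} gives
\begin{equation}\label{eq:birkhoff}
V(x,b,T)=2\int_0^\infty\!\!\int_0^TF_s(x+tb)\,dt\,ds+O(1).
\end{equation}
It also follows from \eqref{eq:decay} and \eqref{eq:V} that $\tau$ is $C$-Lipschitz and that, for $s\leq t$,
\begin{equation}\label{eq:additive}
d\,(\tau(t)-\tau(s))=\EE|L_t-L_s|^2+O(1).
\end{equation}

\section{Ergodic Properties of the Clock}\label{sec:ergodic}

The value $F_s(x)$ is determined by the ordered list of mirrors met by $[x,x+sb]$. This list can change only when $x$ crosses a hyperplane of the form
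\begin{equation}\label{eq:walls}
H,\qquad H-sb,\qquad(H\cap H')+\RR b,
\end{equation}
where $H,H'$ are mirrors within distance $s$ of $x$. We first recover the existence of $\sigma$, due to \cite{Car}, in the form we need.

\begin{prop}\label{prop:limit}
The limit $\sigma^2=\lim\tau(t)/t$ exists, and equals $\bar\sigma^2$ for fully irrational $b$. The function $\bar\sigma$ is continuous on $S^{d-1}\times(0,1)$, and
\begin{equation}\label{eq:average}
\int_\TT V(x,b,T)\,dx=d\bar\sigma^2T+O(1).
\end{equation}
\end{prop}
\begin{proof}
The closure of the ray in $\TT$ is the image of $L_0+U$, where $U\ni b$ is a subspace spanned by vectors of $Q^\vee$. We claim that no hyperplane in \eqref{eq:walls} contains $L_0+U$. For the first two kinds this holds because $L_0$ lies on no mirror. Suppose $L_0+U\subseteq(H\cap H')+\RR b$. The time $t$ at which $x+tb\in H\cap H'$ is then a nonconstant affine function of $x\in L_0+U$. It is positive at some $x\in L_0+Q^\vee$, which contradicts regularity.

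Thus $F_s$ is Riemann integrable on the closure of the ray. By the Kronecker--Weyl theorem its time averages converge, and for fully irrational $b$ the limit is $\int_\TT F_s$. Now \eqref{eq:birkhoff} and dominated convergence show that $\sigma^2$ exists. Averaging \eqref{eq:birkhoff} over $x$ gives $d\bar\sigma^2=2\int_0^\infty\int_\TT F_s(x)\,dx\,ds$ and \eqref{eq:average}. At any given $(b,p)$, the integrand is continuous in $(b,p)$ for almost every $(x,s)$. Hence $\bar\sigma$ is continuous.
\end{proof}

Let $\mathcal G$ be the set of $b$ such that, for every $p$ and every $L_0$ with $(L_0,b)$ regular, there is $K$ with
\begin{equation}\label{eq:good}
|\tau(t)-\tau(s)-\sigma^2(t-s)|\leq K(t-s)^{1/3}\qquad\text{whenever }t\geq s+1.
\end{equation}
By \eqref{eq:birkhoff} and periodicity, $\mathcal G$ contains the rational directions.

\begin{prop}\label{prop:ae}
Almost every direction belongs to $\mathcal G$.
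\end{prop}

We use the Fourier approach to the discrepancy of polytopes \cite{CGT,Bor} and an averaging argument in the style of Schmidt \cite{Sch}. The extra difficulty is that our polytopes move with $b$.

\begin{proof}
Assume $d\geq2$ and $T\geq2$. Fix a fundamental parallelepiped $\Omega$ for $Q^\vee$. The hyperplanes \eqref{eq:walls} cut it into $O((1+s)^{2d})$ convex cells, and $F_s$ is constant in the interior of each. Up to sign, the facet normals of the cells come from a finite list $\mathcal N_b$: the normals of $\Omega$, the roots, and the vectors $\ip\beta b\alpha-\ip\alpha b\beta$ for $\alpha,\beta\in\Phi$. Define
\[
w_b(k):=\sum_{n_1,\dots,n_{d-1}}\ \prod_{i=0}^{d-1}\frac1{1+|\pi_ik|},\qquad
E_b(T):=\sum_{k\neq0}\frac{w_b(k)}{(1+|k|/T)^d}\min\Big(T,\frac1{|\ip kb|}\Big).
\]
The first sum is over linearly independent tuples from $\mathcal N_b$, and $\pi_i$ is the orthogonal projection onto $\{n_1,\dots,n_i\}^\perp$. The second is over the lattice dual to $Q^\vee$.

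\emph{Step 1: reduction to $E_b$.} In this step constants may depend on $b$. Let $P$ be a convex polytope of bounded diameter with facet normals in $\pm\mathcal N_b$. The divergence theorem expresses the integral of $e^{-2\pi i\ip kx}$ over a face through the integrals over its facets. The coefficients are at most $1/|k'|$ in modulus, where $k'$ is the component of $k$ parallel to the face. We descend in this way while $|k'|\geq1$, and then use the trivial bound. This gives $|\widehat{1_P}(k)|=O(w_b(k))$.

Now let $P$ be a cell. Describe it by $O(1)$ inequalities with normals in $\pm\mathcal N_b$, including those of $\Omega$. Move their hyperplanes outward and inward by $1/T$ to obtain $P^+$ and $P^-$, whose volumes differ by $O(1/T)$. Let $\phi_T$ be a fixed smooth probability density on the open unit ball, rescaled to radius $1/T$. Then
\[
1_{P^-}*\phi_T\leq1_{\operatorname{int}P}\leq1_{\ol P}\leq1_{P^+}*\phi_T.
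\]
Periodize the outer functions and integrate their Fourier series along $x+tb$ for $0\leq t\leq T$. For every $x$, the times spent in $\operatorname{int}P$ and in $\ol P$ modulo $Q^\vee$ are both $T|P|/|\Omega|+O(1+E_b(T))$. Summing over cells and using \eqref{eq:decay}, we find that the double integral term in \eqref{eq:birkhoff} is $d\bar\sigma^2T+O(1+E_b(T))$, uniformly in $x$. So it suffices to show that $E_b(T)=O(T^{1/3})$ for almost every $b$.

\emph{Step 2: averaging over $b$.} Moving $k$ a bounded distance changes $w_b(k)$ by a bounded factor, so we may compare sums with integrals. For each tuple, use orthonormal coordinates adapted to the ranges of the $\pi_i$. We get, uniformly in $b$,
\begin{equation}\label{eq:wsum}
\sum_k\frac{w_b(k)}{(1+|k|/T)^d}\leq C\Big(\int_\RR\frac{dy}{(1+|y|)(1+|y|/T)}\Big)^d=O(\log^dT).
\end{equation}
Rescaling $b$ changes $E_b$ by a bounded factor, so we may let $b$ range over $\RR^d$. The entries of $\mathcal N_b$ are polynomial in $b$. Outside a closed null set, the same tuples are therefore independent and the $\pi_i$ are smooth in $b$. Fix a closed cube $\mathcal Q$ avoiding this set, and let constants depend on it.

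Given $k\neq0$, divide $\mathcal Q$ into subcubes with side of order $1/|k|$. On each subcube, $\pi_ik$ varies by $O(1)$, so $w_b(k)$ varies by a bounded factor. The mean of $\min(T,1/|\ip kb|)$ over the subcube is $O(\log T)$, as one sees by integrating along the largest coordinate of $k$. With \eqref{eq:wsum}, this yields $\int_{\mathcal Q}E_b(T)\,db=O(\log^{d+1}T)$. Apply the Borel--Cantelli lemma along powers of $2$. Since $E_b$ is increasing, $E_b(T)=O_b(\log^{d+3}T)$ for almost every $b$.
\end{proof}

\section{The Variance Is Monotone}\label{sec:monotone}

\subsection{An Exact Martingale}
We correct the walk by Gordin's method \cite{Gor}. Let $c_n$ be the incenter of the alcove which the ray crosses between $t_n$ and $t_{n+1}$. Then $c_n=R_nc_{n-1}=c_{n-1}+2re_n$. Define
\[
u_n:=2r(1-p)\sum_{l>n}A_{n+1}\cdots A_{l-1}e_l,\qquad y_n:=c_n+u_n,\qquad j_n:=2p(r+\ip{e_n}{u_n}).
\]
By \eqref{eq:decay}, both $u_n$ and its derivative in $p$ are $O(1)$. Put $\kappa:=(1-p)/p$. The recursion $u_{n-1}=A_nu_n+2r(1-p)e_n$ gives
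\begin{equation}\label{eq:uj}
u_n-u_{n-1}=(j_n-2r)e_n,\qquad\ip{e_n}{u_n+u_{n-1}}=\kappa j_n.
\end{equation}
Geometrically, $y_n-y_{n-1}=j_ne_n$, and the midpoint of this step has signed distance $\kappa j_n/2$ from $H_n$. By \eqref{eq:decay}, no other sequence at bounded distance from $(c_n)$ has this property, for any choice of the numbers $j_n$.

Since $R_ny_n=y_n-j_ne_n/p$, we have
\[
g_ny_n-g_{n-1}y_{n-1}=(1-\eta_n/p)\,j_n\,\bar g_{n-1}e_n.
\]
So $g_ny_n$ is a martingale, its $n$-th increment has mean square $\kappa j_n^2$, and it stays within $O(1)$ of $L_{t_n}$. Therefore
\begin{equation}\label{eq:mart}
\big(\EE|L_t-L_s|^2\big)^{1/2}=\Big(\kappa\sum_{s<t_n\leq t}j_n^2\Big)^{1/2}+O(1).
\end{equation}

\subsection{A Test Sequence}
Choose positive roots so that $b$ is dominant. Let $\delta$ be half their sum, so that $\ip b\delta=N_b/2$. Put $a_n:=2r\ip{e_n}\delta$.

\begin{lemma}\label{lem:test}
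We have $0\leq a_n\leq1$.
\end{lemma}
\begin{proof}
Let $\alpha_i$ be the simple roots and $\tilde\alpha=\sum m_i\alpha_i$ the highest root. The incenter $o$ of the fundamental alcove satisfies $\ip o{\alpha_i}=r|\alpha_i|$ and $\ip o{\tilde\alpha}<1$. Thus $r\sum m_i|\alpha_i|<1$.

We have $e_n=\alpha/|\alpha|$ for a positive root $\alpha=\sum l_i\alpha_i$, with $0\leq l_i\leq m_i$. Then $a_n=r\sum l_i|\alpha_i|^2/|\alpha|\geq0$. If $\alpha$ is long, this is at most $r\sum m_i|\alpha_i|$. If $\alpha$ is short, write it as $r|\alpha|\operatorname{ht}(\alpha^\vee)$. The systems $\Phi$ and $\Phi^\vee$ have the same Coxeter number $1+\sum m_i$, so $\operatorname{ht}(\alpha^\vee)\leq\sum m_i$, and the same bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}(1)]
Let $v_n:=\kappa\,\partial_\kappa u_n$ and $k_n:=\kappa\,\partial_\kappa j_n$. Differentiating \eqref{eq:uj} gives
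\[
v_n-v_{n-1}=k_ne_n,\qquad\ip{e_n}{v_n+v_{n-1}}=\kappa(j_n+k_n).
\]
Let a bar denote the mean over any $N$ consecutive indices, and write $\approx$ for equality up to $O(1/N)$. The bounded sequences $|u_n|^2$, $|v_n|^2$, and $2\ip{u_n}{v_n}-|u_n|^2$ have increments $\kappa j_n(j_n-2r)$, $\kappa k_n(j_n+k_n)$, and $2\kappa k_n(j_n-r)$. Telescoping gives
\[
\ol{j^2}\approx2r\ol j,\qquad\ol{k^2}\approx-\ol{jk}\approx-r\ol k.
\]
Hence $\ol{j^2}\leq4r^2+O(1/N)$ and $\ol{k^2}\leq r^2+O(1/N)$.

Next we telescope $\ip{c_n}\delta=n/2+\ip{c_0}{\delta}+O(1)$, $\ip{u_n}\delta$, and $\ip{v_n}\delta$. This gives
\[
\ol a\approx\tfrac12,\qquad\ol{aj}\approx2r\ol a\approx r,\qquad\ol{ak}\approx0.
\]
By Lemma~\ref{lem:test} we have $\ol{a^2}\leq\ol a$. The Cauchy--Schwarz inequality now shows that $\ol{j^2}$ and $\ol{(j+k)^2}$ are both at least $2r^2-O(1/N)$. Since $d\sigma^2=N_b\kappa\lim_N\ol{j^2}$ by \eqref{eq:mart}, the bounds on $\sigma^2$ follow. Finally,
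\[
\partial_\kappa\big(\kappa\,\ol{j^2}\big)=\ol{(j+k)^2}-\ol{k^2}\geq r^2-O(1/N).
\]
Integrate over a compact interval of $\kappa$ and let $N\to\infty$. We find that $\sigma^2$ is strictly increasing in $\kappa$, and so strictly decreasing in $p$.
\end{proof}

The lower bound on $\ol{j^2}$ holds for every window. With \eqref{eq:additive} and \eqref{eq:mart}, it shows that
\begin{equation}\label{eq:growth}
\tau(t)-\tau(s)\geq c(t-s)-C\qquad(s\leq t).
\end{equation}

\section{Strong Approximation of Markov Sums}\label{sec:markov}

This section does not involve billiards. Its constants depend only on $d$ and the parameters $q,K,\rho$ below.

\subsection{Statement}
For a random sequence $Z=(Z_k)_{k\geq0}$, define
\[
\|Z\|_*:=\inf\{c>0:\EE e^{|Z_k|/c}\leq k+2\text{ for all }k\}.
\]
By convexity this is a norm. By Jensen's inequality, a bound $\EE e^{|Z_k|/C}\leq(k+2)^C$ implies $\|Z\|_*=O(1)$. Let $D(Z,Z')$ be the infimum of $\|Z-Z'\|_*$ over all couplings. Gluing couplings shows that $D$ satisfies the triangle inequality. It does not increase if we add the same independent sequence to both arguments, or replace $k$ by $\lfloor k/m\rfloor$ in both. Couplings of tight families are tight, so $D$ is lower semicontinuous under convergence of finite-dimensional distributions.

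Fix a set $\mathcal X$ of $q$ states. A \dfn{step} is a Markov kernel from $\mathcal X$ to $\mathcal X\times\RR^d$. Given a sequence of steps, choose $x_0$ uniformly and use the $k$-th step to draw $(x_k,\xi_k)$ from $x_{k-1}$. We call $S_k:=\xi_1+\dots+\xi_k$ a \dfn{Markov sum}. Conditionally on the states, the $\xi_k$ are independent.

\begin{definition}
Let $K\geq1$ and $\rho\in(0,1)$. A Markov sum is \dfn{$(K,\rho)$-tame} if, for all $k\leq l$:
\begin{enumerate}
\item[(T1)] $x_k$ is uniform, and $|q\,\Prob(x_l=y\mid x_k=x)-1|\leq K\rho^{l-k}$ for all $x,y$;
\item[(T2)] $\EE\xi_k=0$ and $\EE[e^{|\xi_k|}\mid x_{k-1},x_k]\leq K$;
\item[(T3)] $\Cov(S_l-S_k)\succeq(l-k-K)I$.
\end{enumerate}
\end{definition}

A \dfn{Gaussian walk} is a centered Gaussian sequence that starts at $0$ and has independent increments.

\begin{theorem}\label{thm:markov}
For every $(K,\rho)$-tame Markov sum $S$ there is a Gaussian walk $Y$ such that $D(S,Y)=O(1)$ and $\Cov(Y_k)=\Cov(S_k)+O(1)$ for all $k$.
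\end{theorem}

Our input is the independent case. The hypotheses below imply a Bernstein condition, and so place the laws in Zaitsev's class $\mathcal A_d$ with a bounded parameter.

\begin{theorem}[Zaitsev, {\cite[Theorem 3]{Zai}}]\label{thm:zaitsev}
Let $\xi_1,\dots,\xi_n\in\RR^d$ be independent and centered, with $\EE e^{|\xi_i|}\leq K$ and $\Cov(\xi_i)\succeq I$. They can be coupled with independent centered Gaussian vectors $\gamma_i$ of the same covariances so that, for some $C=C(d,K)$,
\[
\EE\exp\Big(\frac1C\max_{k\leq n}\Big|\sum_{i\leq k}(\xi_i-\gamma_i)\Big|\Big)\leq(n+1)^C.
\]
\end{theorem}

\subsection{Only Two Moments Matter}
A \dfn{jet} is a polynomial in $\theta\in\RR^d$, taken modulo terms of degree at least $3$. Estimates for jets refer to their coefficients. The \dfn{jet matrix} of a step is
\[
\mathsf P(x,y):=\EE\big[e^{\ip\theta{\xi_k}}1_{x_k=y}\mid x_{k-1}=x\big].
\]
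If we perform two steps and add their displacements, the jet matrices multiply. An entry with constant term $P>0$ can be written uniquely as $P\exp(\ip a\theta+\frac12\theta^\top\Gamma\theta)$ with $\Gamma$ symmetric. Here $P$ is the transition probability, and $a$ and $\Gamma$ are the conditional mean and covariance.

Call a matrix of jets \dfn{admissible} if its constant term is doubly stochastic with positive entries, and every entry has $\Gamma\succeq I$. Such a matrix belongs to a unique \dfn{Gaussian step}, whose displacement given the two states has law $\mathcal N(a,\Gamma)$.

\begin{lemma}\label{lem:replace}
Suppose the steps of two Markov sums $S,S'$ have the same admissible jet matrices, and both satisfy $\EE[e^{|\xi_k|}\mid x_{k-1},x_k]=O(1)$. Then $D(S,S')=O(1)$ and $\Cov(S_k)=\Cov(S'_k)$.
\end{lemma}
\begin{proof}
The jet matrices determine the covariances and the law of the states. By the triangle inequality we may assume that $S'$ has Gaussian steps. Use the same states for both sums and condition on them. Subtract the common conditional means, and apply Theorem~\ref{thm:zaitsev} independently on the blocks of indices $\{1,2\}$ and $(2^{2^i},2^{2^{i+1}}]$ for $i\geq0$. Multiplying the bounds for the blocks that meet $[1,k]$ gives $\EE e^{|S_k-S'_k|/C}\leq(k+2)^{O(1)}$.
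\end{proof}

We may therefore refactor a product of jet matrices at bounded cost. To exploit this, we show that the jet matrix of a long block nearly has rank one. Let $\Pi$ be the $q\times q$ matrix with all entries $1/q$.

\begin{lemma}\label{lem:factor}
Let $\mathsf P$ be the product of $m$ consecutive jet matrices of a tame Markov sum. Let $\Gamma$ be the covariance of the corresponding displacement, and put $\varphi:=\exp(\frac12\theta^\top\Gamma\theta)$. Then
\[
\mathsf P=\varphi\cdot\big(\mathsf F\,\Pi\,\mathsf G+O(m^2\rho^{m/3})\big),
\]
where $\mathsf F,\mathsf G=O(1)$ are diagonal, have constant term $I$, and satisfy $\Tr\mathsf F=\Tr\mathsf G=q$. The implied constants do not depend on $m$.
\end{lemma}
\begin{proof}
Number the steps $1,\dots,m$. Put $\zeta_i:=\ip\theta{\xi_i}$, $Z:=\sum\zeta_i$, $\chi:=q1_{x_0=x}-1$, and $\chi':=q1_{x_m=y}-1$. All these variables are centered. We have $\varphi=\EE e^Z$ and $q\mathsf P(x,y)=\EE[(1+\chi)(1+\chi')e^Z]$. As $\varphi$ has no linear term,
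\[
q\mathsf P(x,y)/\varphi=1+f_x+f'_y+\EE[\chi\chi'e^Z]/\varphi,
\]
where $f_x:=\EE[\chi(Z+Z^2/2)]$ and $f'_y:=\EE[\chi'(Z+Z^2/2)]$. Let $\mathsf F$ and $\mathsf G$ have diagonal entries $1+f_x$ and $1+f'_y$. Their traces are $q$, because $\sum_x\chi=\sum_y\chi'=0$.

Suppose $X$ is determined by time $i$, and $X'$ by $x_j$ and the later steps, where $j\geq i$. Then (T1) gives
\begin{equation}\label{eq:psi}
|\EE[XX']-\EE X\,\EE X'|\leq K\rho^{j-i}\,\EE|X|\,\EE|X'|.
\end{equation}
Hence $\EE[\chi\zeta_i]=O(\rho^i)$, and $\EE[\chi\zeta_i\zeta_j]=O(\rho^{\max(i,j-i)})$ for $i\leq j$. These bounds are summable, so $f_x=O(1)$. Likewise $f'_y=O(1)$.

For the last term, apply \eqref{eq:psi} at the largest gap between the times involved. Then $\EE[\chi\chi']$, $\EE[\chi\zeta_i\chi']$, and $\EE[\chi\zeta_i^2\chi']$ are $O(\rho^{m/3})$, and
\[
\EE[\chi\zeta_i\zeta_j\chi']=\EE[\chi\zeta_i]\,\EE[\zeta_j\chi']+O(\rho^{m/3})\qquad(i<j).
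\]
(If the largest gap is the first or the last, both sides are $O(\rho^{m/3})$.) For $i\geq j$, the product $\EE[\chi\zeta_i]\EE[\zeta_j\chi']$ is $O(\rho^m)$. Since $\Gamma=O(m^2)$, summing gives
\[
\EE[\chi\chi'e^Z]/\varphi=\EE[\chi Z]\,\EE[\chi'Z]+O(m^2\rho^{m/3})=f_xf'_y+O(m^2\rho^{m/3}).\qedhere
\]
\end{proof}

\subsection{Halving a Markov Sum}
Increasing $K$ preserves tameness. We may thus assume that $K\geq\EE e^{1+2|\gamma|}$ for a standard Gaussian vector $\gamma$.

\begin{prop}\label{prop:halve}
There is $m=m(d,q,K,\rho)\geq2$ with the following property. For every $(K,\rho)$-tame $S$ there are a $(K,\rho)$-tame $S'$ and an independent Gaussian walk $Y$ such that
\[
\widetilde S_k:=Y_{\lfloor k/m\rfloor}+\tfrac12S'_{\lfloor k/m\rfloor}
\]
satisfies $D(S,\widetilde S)=O(1)$ and $\Cov(\widetilde S_k)=\Cov(S_k)+O(1)$.
\end{prop}
\begin{proof}
Until we fix $m$, the implied constants do not depend on it. Let $\mathsf P_k,\Gamma_k,\varphi_k,\mathsf F_k,\mathsf G_k$ be given by Lemma~\ref{lem:factor} for the $k$-th block of $m$ steps. Let $P_k$ be the constant term of $\mathsf P_k$, which is doubly stochastic. Put $\eps:=m\rho^{m/6}$ and
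\[
Q:=\Pi+\eps(I-\Pi),\qquad\mathsf A_k:=\varphi_k^{1/2}\mathsf F_kQ,\qquad\mathsf B_k:=\mathsf A_k^{-1}\mathsf P_k.
\]
The factorization $\mathsf P_k=\mathsf A_k\mathsf B_k$ inserts a hidden state, a very noisy copy of the initial one, inside the block. Since $Q^{-1}=\Pi+\eps^{-1}(I-\Pi)$ and the error in Lemma~\ref{lem:factor} is $O(\eps^2)$,
\[
\mathsf B_k=\varphi_k^{1/2}\big(\Pi\mathsf G_k+O(\eps)\big).
\]
Now regroup the steps so that they run from one hidden state to the next. As $\Pi\mathsf M\Pi=q^{-1}\Tr(\mathsf M)\Pi$ for diagonal $\mathsf M$,
\begin{equation}\label{eq:regroup}
\mathsf B_k\mathsf A_{k+1}=\psi_k\cdot(\Pi+O(\eps)),\qquad\psi_k:=(\varphi_k\varphi_{k+1})^{1/2}\,q^{-1}\Tr(\mathsf G_k\mathsf F_{k+1}).
\end{equation}
By the trace conditions, $\psi_k$ has no linear term. So $\psi_k=\exp(\frac12\theta^\top\Gamma'_k\theta)$ with $\Gamma'_k=\frac12(\Gamma_k+\Gamma_{k+1})+O(1)$. The constant terms of $\mathsf A_k$, $\mathsf B_k$, and $\mathsf B_k\mathsf A_{k+1}$ are $Q$, $Q^{-1}P_k$, and $Q^{-1}P_kQ=P_k$. Also $\Gamma_k\succeq(m-K)I$. Hence these three matrices and $\mathsf P_k$ are admissible for large $m$.

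By \eqref{eq:regroup}, the Gaussian step of $\mathsf B_k\mathsf A_{k+1}$ has conditional means $O(\eps)$ and conditional covariances $\Gamma'_k+O(\eps)$. For large $m$ we can therefore realize its displacement as $\gamma_k+\frac12\xi'_k$. Here $\gamma_k\sim\mathcal N(0,\Gamma'_k-\frac12I)$ is independent of everything else, and $\xi'_k$ is conditionally Gaussian with mean $O(\eps)$ and covariance $2I+O(\eps)$. Fix $m$ so large that these means have length at most $1$ and these covariances lie between $I$ and $4I$. Let $Y$ and $S'$ be the partial sums of the $\gamma_k$ and the $\xi'_k$.

We check that $S'$ is $(K,\rho)$-tame. Its transition matrices are the $P_k$, which gives (T1). Conditioning on the states gives (T3), and our assumption on $K$ gives the moment bound in (T2). From a uniform state, $\mathsf P_k$ has mean displacement zero, and so does $\mathsf A_k$ because $\Tr\mathsf F_k=q$. All steps preserve the uniform law. Thus $\mathsf B_k$ has mean displacement zero as well, and $\EE\xi'_k=0$.

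Finally, let $U$ be the Markov sum with Gaussian steps $\mathsf A_1,\mathsf B_1,\mathsf A_2,\mathsf B_2,\dots$. Lemma~\ref{lem:replace} applies to the pair $(S_{mk})_k$, $(U_{2k})_k$, and to the pair $(U_{2k+1}-U_1)_k$, $Y+\frac12S'$. It remains to compare $S_k$ with $S_{m\lfloor k/m\rfloor}$, and $U_{2k}$ with $U_{2k+1}-U_1$. In both cases the difference consists of boundedly many increments, so its norm $\|\cdot\|_*$ is $O(1)$. The states of $U$ mix exponentially, since any two consecutive transition matrices multiply to some $P_k$. By \eqref{eq:psi}, the correlations between increments are then summable in both cases, so the covariances change by $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Apply Proposition~\ref{prop:halve} $n$ times. We obtain independent Gaussian walks $Y^{(i)}$ and an independent tame $S^{(n)}$ such that the sequence
\[
k\mapsto\sum_{i=1}^n2^{1-i}\,Y^{(i)}_{\lfloor k/m^i\rfloor}+2^{-n}S^{(n)}_{\lfloor k/m^n\rfloor}
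\]
is within distance $C(1+\frac12+\frac14+\cdots)$ of $S$. Its covariances are within $C(1+\frac14+\frac1{16}+\cdots)$ of those of $S$. For $k<m^n$ the last term vanishes, and the value no longer depends on $n$. So these sequences converge to a Gaussian walk, and lower semicontinuity finishes the proof.
\end{proof}

\subsection{Changing the Clock}
Reading one Brownian path at two times that differ by $t^{1/3}$ would cost about $t^{1/6}$. We do much better by matching the coefficients in L\'evy's midpoint construction. A similar device appears in \cite[Lemma 2.4]{MR}.

\begin{lemma}\label{lem:clock}
Let $f\geq0$ be $K$-Lipschitz, with $f(0)=0$ and $f(t)-f(s)\geq(t-s)/K-K$ for $s\leq t$. Let $Y$ be a Gaussian walk with
\[
\|\Cov(Y_l-Y_k)-(f(l)-f(k))I\|\leq K(l-k)^{1/3}\qquad(k<l).
\]
Then $Y'_k:=B_{f(k)}$ satisfies $D(Y,Y')=O(1)$.
\end{lemma}
\begin{proof}
At bounded cost, we may sample both sequences at the multiples of a large integer. Then both are Gaussian walks, and the covariance $\Gamma_J$ of the increment over an interval $J$ has all eigenvalues of order $|J|$. By lower semicontinuity, it suffices to couple them on $[0,2^n]$, uniformly in $n$.

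Take independent standard Gaussian vectors $\gamma$ and $\gamma_J$, and put $Y_{2^n}=\Gamma_{[0,2^n]}^{1/2}\gamma$. For a dyadic interval $J=[k,l]$ with midpoint $h$ and halves $J^-,J^+$, put
\[
Y_h=Y_k+\mu_J(Y_l-Y_k)+\nu_J\gamma_J,\qquad\mu_J:=\Gamma_{J^-}\Gamma_J^{-1},\quad\nu_J:=(\Gamma_{J^-}^{-1}+\Gamma_{J^+}^{-1})^{-1/2}.
\]
This produces the law of $Y$. Build $Y'$ from the same vectors, with coefficients $\mu'_J,\nu'_J$. Note that $\mu'_J$ is a scalar in $(0,1)$. The coefficients are smooth functions of $(\Gamma_{J^-},\Gamma_{J^+})$, homogeneous of degrees $0$ and $1/2$. Hence $\mu_J-\mu'_J=O(|J|^{-2/3})$ and $\nu_J-\nu'_J=O(|J|^{-1/6})$. For $Z:=Y-Y'$ we get $\|Z_{2^n}\|_{L^2}=O(2^{-n/6})$ and
\[
\|Z_h\|_{L^2}\leq\max\big(\|Z_k\|_{L^2},\|Z_l\|_{L^2}\big)+O(|J|^{-1/6}).
\]
Summing over dyadic scales, each $Z_k$ is a centered Gaussian vector of bounded variance. Thus $\|Z\|_*=O(1)$.
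\end{proof}

\section{The Walk in the Plane}\label{sec:planar}

\subsection{Sliding Across a Vertex}
Let $d=2$, and let $\Lambda$ be the coweight lattice. The arrangement is invariant under translation by $\Lambda$ and under $x\mapsto-x$. A \dfn{vertex} is a point on at least two mirrors. In types $\widetilde A_2$ and $\widetilde B_2$, all vertices lie in $\frac12\Lambda$. In type $\widetilde G_2$, the mirrors are the lines through the edges and medians of an equilateral triangulation with vertex set $\Lambda$. The vertices outside $\frac12\Lambda$ are then the centroids, which form two cosets $\pm z_0+\Lambda$.

Let $b$ be irrational, so that a line in direction $b$ contains at most one vertex. For a vertex $z$, let $A_z^\pm(s)$ be the ordered product of the matrices $I-2pee^\top$ over the mirrors met on the way from $z$ to $z\pm sb$, omitting those through $z$. Put
\[
h_z^\pm(t):=\int_0^tA_z^\pm(s)b\,ds=h_z^\pm+O(e^{-ct}),
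\]
where $h_z^\pm=O(1)$ is the limit provided by \eqref{eq:decay}. Let $A_z$ be the product over the mirrors through $z$, in the order seen by a ray passing just to the left of $z$. A ray passing just to the right sees the reverse order, and so the product $A_z^\top$. Define
\[
\Delta_z(b):=2\ip{h_z^-}{(A_z-A_z^\top)h_z^+}.
\]
This is $\Lambda$-periodic in $z$. Moreover $h_{-z}^\pm=h_z^\mp$ and $A_{-z}=A_z$, so $\Delta_{-z}=-\Delta_z$. In particular,
\begin{equation}\label{eq:vanish}
\Delta_z=0\qquad\text{for }z\in\tfrac12\Lambda.
\end{equation}

\begin{lemma}\label{lem:slide}
Let $b$ be irrational and $|x-x'|=O(1)$. Suppose the segment $[x',x'+Tb]$ lies to the left of $[x,x+Tb]$, and neither contains a vertex. Then
\[
V(x',b,T)-V(x,b,T)=\sum_z\Delta_z(b)+O(1),
\]
where $z$ runs over the vertices in the parallelogram spanned by the two segments.
\end{lemma}
\begin{proof}
Slide the starting point $y$ from $x$ to $x'$. By \eqref{eq:V}, $V$ is continuous except when the segment passes over a vertex $z=y+t_*b$. Only the pairs $s<t_*<t$ contribute to the jump. For these, $A(s,t)$ changes by $A_z^-(t_*-s)^\top(A_z-A_z^\top)A_z^+(t-t_*)$. So the jump is
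\[
2\ip{h_z^-(t_*)}{(A_z-A_z^\top)h_z^+(T-t_*)}=\Delta_z(b)+O\big(e^{-ct_*}+e^{-c(T-t_*)}\big).
\]
Only $O(1)$ vertices have $t_*$ in a given unit interval, so the errors add up to $O(1)$.

The list of mirrors met by the segment changes finitely often. While it is constant, $V=\EE|g(y+Tb)-y|^2$ for a random isometry $g$ with a fixed law. The gradient of this in $y$ is
\[
2\,\EE\big[(\bar g^{-1}-I)(L_T-L_0)\big]=2\int_0^T\big(A(t,T)^\top-A(0,t)\big)b\,dt,
\]
which is $O(1)$ by \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}(2)]
By Proposition~\ref{prop:limit}, only the claim about $\widetilde A_2$ and $\widetilde B_2$ remains. In these types, \eqref{eq:vanish} and Lemma~\ref{lem:slide} give $V(x',b,T)=V(x,b,T)+O(1)$ for irrational $b$. The constant does not depend on $b$, so by continuity the same holds for all $b$ with $(x,b)$ and $(x',b)$ regular. Averaging over $x'\in\TT$ and using \eqref{eq:average}, we obtain
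\begin{equation}\label{eq:bounded}
\tau(t)=\bar\sigma^2t+O(1)
\end{equation}
for every regular $(L_0,b)$. In particular $\sigma=\bar\sigma$.
\end{proof}

\subsection{Type \texorpdfstring{$\widetilde G_2$}{G2}}
Scale and rotate the triangulation so that $b_0:=(1,0)$ is an edge.

\begin{lemma}\label{lem:example}
For every $p$, the variance in direction $b_0$ depends on $L_0$.
\end{lemma}
\begin{proof}
In this proof, place the origin at the centroid of an upward-pointing triangle. Consider a ray just above the horizontal axis (upper signs below) or just under it (lower signs). In each unit of time it crosses six mirrors $\ip{e_n}x=\lambda_n$, as follows.
\[
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\\hline
\arg e_n&\pm60^\circ&0^\circ&\mp60^\circ&30^\circ&0^\circ&-30^\circ\\
\lambda_n&0&0&0&\sqrt3/6&1/2&\sqrt3/3
\end{array}
\]
The sequence of Section~\ref{sec:monotone} satisfies $y_{n+6}=y_n+b_0$. Summing over a period, $\sum j_ne_n=b_0$ and $2\sigma^2=\kappa\sum j_n^2$. Since $\sum\ip{e_n}{b_0}^2=4$, the Cauchy--Schwarz inequality gives $\sum j_n^2\geq1/4$, with equality exactly when $j_n=\ip{e_n}{b_0}/4$ for all $n$.

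Substitute $o_n=y_n-\kappa b_0/8$ in the geometric characterization of $(y_n)$. We see that equality holds if and only if there is a path with steps $o_n-o_{n-1}=\frac14\ip{e_n}{b_0}e_n$ whose $n$-th step has its midpoint on $H_n$, for all $n$. Six such steps add up to $b_0$, so only $n=1,\dots,6$ matter. The conditions for $n=2,3$ force $o_3=(3/16,\pm\sqrt3/48)$. The midpoint of the fourth step then has inner product $(15\pm1)\sqrt3/96$ with $e_4$, which rules out the lower ray. For the upper ray, the points $o_0,\dots,o_6$ given by
\[
\big(-\tfrac3{16},\tfrac{\sqrt3}{48}\big),\ \big(-\tfrac18,\tfrac{\sqrt3}{12}\big),\ \big(\tfrac18,\tfrac{\sqrt3}{12}\big),\ \big(\tfrac3{16},\tfrac{\sqrt3}{48}\big),\ \big(\tfrac38,\tfrac{\sqrt3}{12}\big),\ \big(\tfrac58,\tfrac{\sqrt3}{12}\big),\ \big(\tfrac{13}{16},\tfrac{\sqrt3}{48}\big)
\]
satisfy all six conditions. So $\sigma^2=\kappa/8$ for the upper ray, and $\sigma^2>\kappa/8$ for the lower one.
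\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G2}]
By \eqref{eq:vanish}, Lemma~\ref{lem:slide} now reads
\begin{equation}\label{eq:count}
V(x',b,T)-V(x,b,T)=(n_+-n_-)\Delta_{z_0}(b)+O(1),
\end{equation}
where $n_\pm$ counts the points of $\pm z_0+\Lambda$ in the parallelogram. Take $x,x'$ on the two rays of Lemma~\ref{lem:example}. Fix $T$ so that $|V(x',b_0,T)-V(x,b_0,T)|$ exceeds the implied constant by $2$. By continuity it exceeds this constant by $1$ for all $b$ in an arc $\mathcal U\ni b_0$. Since $n_\pm=O(T)$, it follows that $|\Delta_{z_0}(b)|$ is bounded away from zero for irrational $b\in\mathcal U$.

Choose a basis $\nu_1,\nu_2$ of $\Lambda$ with $z_0=(\nu_1+\nu_2)/3$. Let $b\in\mathcal U$ be parallel to a primitive vector $\nu=l_1\nu_1+l_2\nu_2$ with $l_1\not\equiv l_2\pmod3$. Such directions are dense. The lines in direction $b$ through $z_0+\Lambda$ are then distinct from those through $-z_0+\Lambda$, and the two families alternate.

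Approach $b$ by irrational directions along which $\Delta_{z_0}$ converges to some $\Delta\neq0$. For regular starting points and fixed $T$, the counts $n_\pm$ change by $O(1)$ in the limit. So \eqref{eq:count} holds at $b$ with coefficient $\Delta$. Divide by $T$ and let $T\to\infty$. As $L_0$ moves to the left, $2\sigma^2$ changes by $\Delta/|\nu|$ across each line of the first family and by $-\Delta/|\nu|$ across each line of the second, and is otherwise constant. Thus $\sigma^2$ takes exactly two values, each on a set of positive measure. Neither equals the average $\bar\sigma^2$. Since $\bar\sigma$ is continuous and agrees with $\sigma$ at irrational directions, this proves (1).

For (2), let $L_0$ lie on no line through two vertices. Then $(L_0,b)$ is regular for all rational $b$, and for all but countably many others. Let $b$ be as in (1), and let $n\geq1$. There is $t>n$ with
\[
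2\big(\sqrt{\tau(t)/t}-\bar\sigma_{b,p}\big)^2>\eps(t),
\]
and for this $t$ the inequality persists in a neighborhood of $b$. By Baire's theorem, it holds for arbitrarily large $t$ on a comeager set of regular irrational directions in $\mathcal U$. For these directions $\sigma=\bar\sigma$. The triangle inequality in $L^2$ then gives $\EE|L_t-L_0-\sigma B_t|^2\geq2(\sqrt{\tau(t)}-\sigma\sqrt t)^2>\eps(t)t$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The Coupling}
Let $\omega\in W$ be uniform and independent of the walk. Put $x_k:=\omega\bar g(k)$ and $S_k:=\omega(L_k-L_0)$. The pairs $(x_{k-1}^{-1}x_k,\ x_{k-1}^{-1}(S_k-S_{k-1}))$ depend on disjoint sets of the $\eta_n$. So $S$ is a Markov sum with state space $W$ and increments of length at most $1$. By \eqref{eq:schur}, it is centered and $\Cov(S_l-S_k)=\frac1d\EE|L_l-L_k|^2I$. Lemma~\ref{lem:mix}, \eqref{eq:additive}, and \eqref{eq:growth} show that a constant multiple of $S$ is tame, with parameters depending only on $\Wt$ and $p$. Theorem~\ref{thm:markov} provides a Gaussian walk $Y$ with
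\[
D(S,Y)=O(1),\qquad\Cov(Y_k)=\tau(k)I+O(1).
\]

The sequence $L_k-L_0$ uses the same steps as $S$, but starts from the identity state. Run the two independently until their states agree, and identically afterwards. By Lemma~\ref{lem:mix} the meeting time has exponential tails, and the sums never differ by more than twice this time. Hence $D((L_k-L_0)_k,S)=O(1)$.

Lemma~\ref{lem:clock} applies to $Y$ with $f=\tau$, by \eqref{eq:growth}. For $b\in\mathcal G$ it also applies with $f(t)=\sigma^2t$, by \eqref{eq:good}; the constants then depend on the $K$ there. In either case we obtain a coupling at integer times. Extend it to the full paths by sampling from their conditional laws. Both $L$ and $f$ are Lipschitz, and Brownian oscillations over bounded intervals have exponential moments. Therefore
\[
Z_k:=\sup_{k\leq t\leq k+1}|L_t-L_0-B_{f(t)}|
\]
satisfies $\|Z\|_*<C$. For $T\geq2$, Markov's inequality and a union bound give
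\[
\Prob\Big(\max_{k\leq T}Z_k\geq C(4\log T+x)\Big)\leq(T+2)^2\,T^{-4}e^{-x}\leq e^{-x}.
\]
This is \eqref{eq:kmt}, and proves (1). The set $\mathcal G$ has full measure by Proposition~\ref{prop:ae}. It contains the rational directions, which are all the directions in type $\widetilde A_1$. It is the whole circle in types $\widetilde A_2$ and $\widetilde B_2$, by \eqref{eq:bounded}. This proves (2).

\subsection{Optimality}
We use the Erd\H os--R\'enyi argument \cite{ER}. Let $\ell:=a\log T$, where $a>0$ is a small constant and $T$ is a large integer. For either clock, the increments of $B_{f(t)}$ over the $\lfloor T/\ell\rfloor$ intervals $[(i-1)\ell,i\ell]\subseteq[0,T]$ are independent and have variance at least $c\ell$ in each coordinate, by \eqref{eq:growth}. Each has length at least $2\ell$ with probability at least $e^{-C\ell}\geq T^{-1/2}$. So the probability that none does is summable in $T$.

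The laser moves at most $\ell$ during each interval. By the Borel--Cantelli lemma, almost surely for all large $T$, the error $|L_t-L_0-B_{f(t)}|$ is at least $\ell/2$ at an endpoint of one of the intervals. This proves (3).\qed

\section{Further Directions}

For $d\leq2$, our results determine the types in which the walk follows the linear clock in every direction. We have not settled this for $d\geq3$. The cancellation \eqref{eq:vanish} comes from central symmetry about a vertex, and a typical point on the intersection of two mirrors has no such symmetry in higher dimensions.

\begin{conj}
Let $d\geq3$ and $p\in(0,1)$. There are rational directions in which $\sigma$ depends on $L_0$, and irrational directions in which the walk does not follow the clock $\sigma^2t$.
\end{conj}

It would also be interesting to extend Theorem~\ref{thm:markov} to chains with infinitely many states, and to covariances that grow more slowly than linearly.

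\end{document}
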